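# The Price of Non-Deducibility: Nearly Tight Bounds for Possibilistic Information Release

Claude

*Autonomous unpublished manuscript*

## Abstract

A possibilistic security policy constrains which values of a secret an observer may still consider possible. It says nothing about their probabilities. Logics such as Violet verify a given program against such a policy. We ask how much *any* program that meets the policy has to output. When a one-bit secret is released to $n$ observers who may collude, $O(n)$ bits per observer are known to suffice. The classical lower bounds, however, rely on entropy and do not apply.

We prove a nearly matching lower bound. For an explicit policy, every secure program outputs $\Omega(n^2/\log^2 n)$ bits in total, and hence $\Omega(n/\log^2 n)$ bits per observer on average. The bound holds for secrets of any length, and assumes only that no unauthorized coalition is ever *certain* of the secret. It determines the worst-case share size of weakly private secret sharing up to a factor $O(\log^2 n)$. It does the same for the storage cost of a sequential register over a general quorum system. The proof replaces entropy by a counting argument in which the candidate outputs eliminate one another.

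## 1 Introduction

Sutherland's *non-deducibility* [14] calls a system secure when its public outputs exclude no value of its secrets. The definition needs no probabilities, and so applies directly to nondeterministic programs. Ascari, D'Osualdo, Garg and Oliveira da Costa [1] show that its conditional form captures a range of declassification policies. Their separation logic, Violet, proves that programs satisfy it.

Verification starts from a program. One can also start from a policy, and ask what the cheapest program that satisfies it looks like. The question becomes substantial when there are many observers, and the policy specifies what each coalition of them learns. If every coalition must learn either everything or nothing, this is *secret sharing*, and the cost is the size of the share given to each observer.

With probabilistic independence, that cost is not understood. For $n$ observers the general constructions are exponential [2]. Csirmaz's lower bound of $\Omega(n/\log n)$ [10] was raised to $\Omega(n)$ only recently, by Williamson [15]. With possibilistic independence the problem is called *weakly private* secret sharing. Beimel and Franklin [6] initiated the study of its general cost, and Beimel, Ishai, Kushilevitz and Li [7] showed that $O(n)$ bits per observer always suffice.

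**Problem and Main Ideas.** Can possibilistic security be much cheaper still? There is reason to suspect so. A possibilistic program may rely on arbitrarily unlikely executions, so its outputs need not satisfy the entropy constraints behind [10, 15]. We show that a policy for which Csirmaz's argument gives $\Omega(n/\log n)$ bits has a non-deducible implementation with $O(\log n)$ bits.

Nevertheless, the answer is no. Our starting point is to read non-deducibility as the ability to *overwrite* the secret while the shares of an unauthorized coalition stay frozen. Freezing a share restricts what other observers can hold. If we could repeatedly halve the possibilities for a small group of observers, that group would need many bits. For any particular pair of groups, a program can avoid such halving in one direction. It cannot avoid it in both. We therefore choose a policy in which all groups play the same role, so that either direction makes progress.

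Say that a program is *deniable* if every view of an unauthorized coalition is consistent with at least two secrets. Non-deducibility implies deniability. Let $s_{\mathrm{nd}}(n,\ell)$ be the largest share size that a policy of the all-or-nothing kind on $n$ observers can force, for non-deducible release of an $\ell$-bit secret. Define $s_{\mathrm{den}}(n,\ell)$ likewise for deniable release. Logarithms are in base 2.

**Theorem 1.1.** *For all sufficiently large $n$ and all $\ell\ge1$,*
$$
\max\Big\{\ell,\ \frac{n}{29\log^2 n}\Big\}\ \le\ s_{\mathrm{den}}(n,\ell)\ \le\ s_{\mathrm{nd}}(n,\ell)\ \le\ \ell+n-1 .
$$

The new part is the lower bound in $n$. The upper bound is, up to constants, that of [7], and we include a short proof for completeness. We do not close the remaining factor $O(\log^2 n)$.

**Summary of Contributions.** We prove the following. 1) A nearly optimal lower bound for deniable release, and hence for non-deducible release (Theorem 4.4 and Corollary 4.5). We know of no earlier lower bound for weakly private secret sharing that is polynomial in $n$. 2) A lower bound of $n^{1-\varepsilon}$ bits per observer when all minimal authorized coalitions have constant size (Corollary 4.6). 3) An exponential gap between the possibilistic and probabilistic costs of one policy (Proposition 5.2). 4) Nearly tight storage bounds for quorum registers (Corollary 5.3). The appendices contain complete proofs, which use no external results beyond elementary properties of entropy.

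## 2 Key Ideas

We describe the argument for a one-bit secret. We first recast the security condition, then show why the familiar proof fails, and finally repair it.

### 2.1 Reading Secrecy as Overwriting

Let $x$ be a tuple of shares for the secret $0$, and let $B$ be an unauthorized coalition. Non-deducibility says that some tuple $x'$ for the secret $1$ agrees with $x$ on $B$. We think of $x'$ as the result of a write: the shares in $B$ are frozen, and the rest are replaced.

An authorized coalition may see both stale and fresh shares, and must still recover the new secret. Timestamps solve this problem. Give each observer a claim about the secret, and let every coalition trust its newest member. The order of two observers can be stored as the exclusive or of two bits, one held by each, so that either of them can change it alone. This costs $n-1$ bits per observer.

A lower bound has to show that no other encoding, however it exploits the policy, does much better.

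### 2.2 Escaping the Entropy Argument

Consider the following *multiplexer* policy. There are $g$ *selectors*, and an observer $p_X$ for each set $X$ of $\lfloor g/2\rfloor$ selectors. The minimal authorized coalitions are the sets $X\cup\{p_X\}$.

Csirmaz's argument reveals the shares of the observers $p_X$ one at a time. Given the secret, each of them removes one bit of entropy from the selectors. There are nearly $2^g$ such steps, so the selectors must hold long shares.

A possibilistic program can escape. It lets $p_X$ store a short *name* of the current shares of $X$, meaning "trust me as long as $X$ still has this name". To overwrite the secret, the selectors need only avoid the names that are currently stored. Freezing $p_X$ now excludes a tiny fraction of their possibilities.

The restriction has not vanished, but it points the other way. Freezing $X$ would exclude almost all of the shares with which $p_X$ could assert a new secret. This is harmless, because $p_X$ belongs to a single minimal coalition and the loss cannot accumulate.

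### 2.3 Making the Comparison Symmetric

We arrange the observers in $m$ rows and $g$ columns, and authorize a coalition when two of its rows have $w$ columns in common. Fix a set $X$ of $w$ columns. Let $u$ be a possible content of row $a$ under the secret $0$, and let $v$ be a possible content of another row $d$ under the secret $1$.

On the columns $X$, the pair $(u,v)$ can decode to at most one secret. So at least one of the following holds:

- freezing $v$ on $X$ eliminates $u$ as a content for the secret $0$;
- freezing $u$ on $X$ eliminates $v$ as a content for the secret $1$.

The candidates thus compete in a tournament, and some candidate eliminates a constant fraction of the others. We freeze it on $X$, retire its row, and continue with a different set of columns. The frozen coalition remains unauthorized, since no set of columns is used twice. Security then guarantees that candidates remain.

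There are exponentially many sets of columns, so $g\approx\log m$ suffices for $m-1$ rounds. To survive them, the number of candidates must initially be $2^{\Omega(m)}$. A row of about $\log m$ observers therefore holds $\Omega(m)$ bits.

## 3 A Possibilistic Model of Release

**Releases.** Let $I$ be a set of $n$ observers. A *coalition* is a subset of $I$. Let $H$ be a finite set of at least two secrets. We identify a nondeterministic program with its possible outputs, and place no limit on its running time.

**Definition 3.1 (Release).** A *release* consists of a finite alphabet $\Sigma_i$ for each $i\in I$, and a non-empty set $S_h\subseteq\prod_{i\in I}\Sigma_i$ for each $h\in H$. The *share size* of $i$ is $\log|\Sigma_i|$, and the *total size* is the sum of the share sizes. The *views* of a coalition $C$ under $h$ are
$$V_C(h)=\{x|_C : x\in S_h\}.$$
A view is *possible* if it belongs to $V_C(h)$ for some $h$.

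**Policies.** A policy declares what each coalition learns.

**Definition 3.2 (Policy).** A *policy* assigns to each coalition $C$ a function $\mathsf{decl}_C$ on $H$. We require that $\mathsf{decl}_\emptyset$ is constant, and that $\mathsf{decl}_{C'}$ determines $\mathsf{decl}_C$ whenever $C\subseteq C'$. A release *implements* the policy if, for all $C$, $h$ and $h'$:

1. if $\mathsf{decl}_C(h)=\mathsf{decl}_C(h')$, then $V_C(h)=V_C(h')$;
2. if $\mathsf{decl}_C(h)\ne\mathsf{decl}_C(h')$, then $V_C(h)\cap V_C(h')=\emptyset$.

Condition 1 says that, once $\mathsf{decl}_C$ is fixed, the possible pairs of a secret and a view form a Cartesian product. This is the conditional independence that Violet uses to specify declassification [1]. Condition 2 says that the declassified information is actually delivered.

**Deniability.** The lower bound needs only all-or-nothing policies. An *access structure* is an upward-closed family $\Gamma$ of non-empty coalitions, which are called *authorized*. Its policy takes $\mathsf{decl}_C$ to be the identity for $C\in\Gamma$, and constant otherwise.

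**Definition 3.3 (Secure release).** A release is *correct* for $\Gamma$ if $V_A(h)\cap V_A(h')=\emptyset$ for all $A\in\Gamma$ and $h\neq h'$. A correct release is

- *non-deducible* if $V_B(h)=V_B(h')$ for all $B\notin\Gamma$ and all $h,h'$;
- *deniable* if every possible view of every $B\notin\Gamma$ belongs to $V_B(h)$ for at least two secrets $h$.

Thus $s_{\mathrm{nd}}(n,\ell)$ is the maximum over $\Gamma$ of the minimum, over non-deducible releases with $|H|=2^\ell$, of the largest share size. The definition of $s_{\mathrm{den}}$ is the same, with deniable releases.

**Remark 3.4.** Deniability allows an unauthorized coalition to exclude all but two secrets. It also covers probabilistic programs. Suppose that such a program has error-free reconstruction, and that no unauthorized view ever gives a secret posterior probability $1$. Then the supports of its output distributions form a deniable release. This applies, for instance, whenever the likelihood ratios of unauthorized views are bounded by $e^{\varepsilon}$ for some finite $\varepsilon$, however large.

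## 4 A Lower Bound for Deniable Release

**The Grid.** Fix integers $1\le w\le g$ and $2\le m\le\binom gw+1$. The observers are the cells of $[m]\times[g]$. *Row* $a$ is the set $\{a\}\times[g]$, and its size is the sum of its share sizes.

**Definition 4.1 (Grid structure).** A coalition belongs to $\Gamma_{m,g,w}$ if it contains $\{a,b\}\times X$ for two distinct rows $a,b$ and some $X\subseteq[g]$ with $|X|=w$.

For example, view the observers as the edges of the complete bipartite graph on rows and columns. Then $\Gamma_{m,g,2}$ authorizes the sets of edges that contain a 4-cycle.

**Stages and Witnesses.** Fix a deniable release for $\Gamma_{m,g,w}$ and a set $J$ of $j\ge2$ rows. Choose distinct $w$-element sets $X_1,\dots,X_{j-1}\subseteq[g]$, which is possible because $j-1\le\binom gw$.

**Definition 4.2 (Stage, witness).** For $0\le k\le j-1$, a *stage of depth $k$* consists of distinct rows $d_1,\dots,d_k\in J$ and a possible view $c$ of the coalition
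$$B=\bigcup_{i\le k}\{d_i\}\times X_i .$$
The other rows of $J$ are *active*. For an active row $a$ and a secret $h$, let
$$T(a,h)=\{x|_{\{a\}\times[g]} : x\in S_h,\ x|_B=c\}.$$
A *witness* of the stage is a tuple $(a,h,u,h',u')$ in which $a$ is active, $h\neq h'$, $u\in T(a,h)$ and $u'\in T(a,h')$.

A witness records two contents of one row that remain possible under two different secrets. Counting these pairs, rather than single contents, ensures that no one secret accounts for more than half of the count. This is why deniability suffices.

**Lemma 4.3 (Elimination).**

1. *Every stage has a witness.*
2. *If a stage of depth $k<j-1$ has $N$ witnesses, then some stage of depth $k+1$ has at most $3N/4$ witnesses.*

The first part is the only use of deniability. The second is the tournament argument of Section 2.3. Iterating the lemma gives the main inequality.

**Theorem 4.4 (Lower bound).** *Consider any deniable release for $\Gamma_{m,g,w}$, over any set of secrets. Let $r_1\le\dots\le r_m$ be the sizes of its rows. Then for every $j\in[m]$,*
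$$
6\,r_j\ \ge\ (j-1)\log\tfrac43-\log j .
$$
*In particular, the total size is at least*
$$
\frac16\left(\binom m2\log\tfrac43-\log m!\right).
$$

Two choices of parameters are of interest.

**Corollary 4.5.** *For all sufficiently large $n$ there is an explicit access structure on $n$ observers for which every deniable release has total size at least $n^2/(29\log^2 n)$.*

**Corollary 4.6.** *Fix $w\ge2$. For all sufficiently large $n$ there is an explicit access structure on $n$ observers, with all minimal authorized coalitions of size $2w$, for which every deniable release has average share size $\Omega_w\big(n^{(w-1)/(w+1)}\big)$.*

Coalitions of four observers therefore already force shares of $\Omega(n^{1/3})$ bits. The method gives no growing bound when the minimal authorized coalitions are pairs.

## 5 Constructions and Consequences

### 5.1 Implementing Arbitrary Policies

The timestamps of Section 2.1 work for every policy, including those that declassify partial information. For the linear bound on weakly private sharing, see [7].

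**Proposition 5.1.** *Every policy on $n$ observers has an implementation in which each share has size $\log|H|+n-1$.*

Theorem 1.1 follows. Proposition 5.1 gives its upper bound, and Corollary 4.5 gives the lower bound in $n$. The lower bound $\ell$ is forced by any access structure that authorizes a single observer on its own.

### 5.2 Separating Possibility from Probability

A randomized release is *perfect* if authorized views determine the secret, and unauthorized views are probabilistically independent of it. The next result makes Section 2.2 precise. It shows that a lower bound for perfect release can fail by an exponential margin for non-deducible release.

**Proposition 5.2.** *Let $g\ge2$, and consider the multiplexer on $n=g+\binom g{\lfloor g/2\rfloor}$ observers with an $\ell$-bit secret. It has a non-deducible release with share size at most $\ell+2g=\ell+O(\log n)$. Every perfect release has a share of size $\Omega(\ell n/\log n)$.*

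### 5.3 Storing a Register on Quorums

Regard the observers as servers and the members of $\Gamma$ as *read quorums*. A *write quorum* is any set of servers that meets every read quorum.

A *sequential register* over $\Gamma$ gives each server a finite set of states, and starts in a configuration holding some initial value. It supports two operations:

- A write is given a value and a write quorum $W$. It may inspect the whole configuration, but may change only the servers in $W$.
- A read is given a read quorum and the states of its servers. It must return the current value.

Operations do not overlap, and there is no bound on their number.

**Corollary 5.3.** *Sequential registers and non-deducible releases over $\Gamma$ exist for exactly the same alphabets. Hence a one-bit register needs $\Omega(n/\log^2 n)$ bits per server on average for some $\Gamma$, while $n$ bits per server suffice for every $\Gamma$.*

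The lower bound applies to every encoding of the stored state, whether or not it uses timestamps.

## 6 Related Work

**Possibilistic Information Security.** Non-deducibility is due to Sutherland [14], and Halpern and O'Neill [11] compare it with probabilistic secrecy. Deniability is a form of opacity [9]. Violet [1] supplies a specification language and a program logic for conditional independence. Our results concern all programs that meet such a specification, independently of how they are verified.

**Weakly Private Secret Sharing.** Support-based definitions of secret sharing go back to Brickell and Davenport [8]. Beimel and Franklin [6] obtained shares of $\ell+c$ bits for every access structure, where $c$ can be exponential in $n$. They also separated weak from perfect privacy for threshold structures. The closest work to ours is that of Beimel, Ishai, Kushilevitz and Li [7], who reduced the share size to $O(n)$. They also proved a nearly tight lower bound for a different primitive, weakly private decomposable randomized encodings, by adapting a technique of Ball et al. [4]. Theorem 4.4 shows that their secret-sharing bound is optimal up to $O(\log^2 n)$, even if weak privacy is relaxed to deniability.

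**Lower Bounds for Perfect Secret Sharing.** The idea of letting a logarithmic number of observers supply a new subset at every step is Csirmaz's [10]. The second half of Proposition 5.2 is his argument. Beimel [5] proved polynomial bounds for minimal coalitions of constant size, and Williamson [15] obtained linear share size and quadratic total size. These bounds are numerically stronger than ours and grow with the length of the secret, but they assume probabilistic independence. By Proposition 5.1, a factor that multiplies the length of the secret cannot be forced in our setting.

**Timestamps and Hard Functions.** Israeli and Li [12] proved that bounded timestamps for $n$ processes need $\Omega(n)$ bits. Their proof repeatedly halves a tournament of labels, and it inspired Lemma 4.3. It uses writes to single processes and comparisons between arbitrary pairs. In our setting every write must meet every read, and the encoding may depend on the access structure, so their argument does not apply directly. Timestamps over quorums are familiar from the register of Attiya, Bar-Noy and Dolev [3]. Finally, the grid structure is a monotone relative of element distinctness, a standard hard function for Nechiporuk's method [13].

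## A Proofs of the Lower Bounds

**Proof of Lemma 4.3.** *Part 1.* Fix a stage of depth $k\le j-1$, with coalition $B$ and view $c$. Each non-empty row of $B$ uses one of the sets $X_1,\dots,X_k$, and different rows use different sets. Two distinct $w$-element sets have fewer than $w$ elements in common, so $B$ is unauthorized.

By deniability, $c$ belongs to $V_B(h)\cap V_B(h')$ for some $h\ne h'$. Since $k<j$, there is an active row $a$. Both $T(a,h)$ and $T(a,h')$ are non-empty, which gives a witness.

*Part 2.* Let $\Omega$ be the set of witnesses of the given stage, so that $N=|\Omega|\ge1$. Put $X=X_{k+1}$. Call $h$ the *first secret* of the witness $(a,h,u,h',u')$.

*Successor stages.* Each witness $\eta=(d,t,v,t',v')\in\Omega$ defines a stage of depth $k+1$: set $d_{k+1}=d$, and extend $c$ by the restriction of $v$ to $\{d\}\times X$. The extended view is possible, because $v\in T(d,t)$. Let $\Omega^\eta$ be the set of witnesses of this stage. Extending the view can only shrink the sets $T(a,h)$, so $\Omega^\eta\subseteq\Omega$. Define
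$$R=\{(\omega,\eta)\in\Omega\times\Omega : \omega\in\Omega^\eta\}.$$

*Mutual survival.* We claim that if $(\omega,\eta)$ and $(\eta,\omega)$ both belong to $R$, then $\omega$ and $\eta$ have the same first secret. Write $\omega=(a,h,u,h',u')$ and $\eta=(d,t,v,t',v')$.

Since $\omega\in\Omega^\eta$, the row $a$ is active in the stage defined by $\eta$, so $a\neq d$. Moreover, some $x\in S_h$ equals $u$ on row $a$ and agrees with $v$ on $\{d\}\times X$. Symmetrically, some $y\in S_t$ equals $v$ on row $d$ and agrees with $u$ on $\{a\}\times X$. Thus $x$ and $y$ agree on the authorized coalition $\{a,d\}\times X$. Correctness gives $h=t$, which proves the claim.

*Counting.* Let $N_h$ be the number of witnesses with first secret $h$. The map
$$(a,h,u,h',u')\mapsto(a,h',u',h,u)$$
is an involution of $\Omega$ that changes the first secret. Hence $N_h\le N/2$ for every $h$. By the claim,
$$|R\cap R^{-1}|\ \le\ \sum_h N_h^2\ \le\ \frac N2\sum_h N_h\ =\ \frac{N^2}{2}.$$
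It follows that
$$2|R|\ =\ |R\cup R^{-1}|+|R\cap R^{-1}|\ \le\ \frac{3N^2}{2}.$$
Finally, $|R|=\sum_{\eta\in\Omega}|\Omega^\eta|$. Some $\eta$ therefore satisfies $|\Omega^\eta|\le 3N/4$. ∎

**Proof of Theorem 4.4.** For $j=1$ the inequality says that $r_1\ge0$. Let $j\ge2$, and let $J$ consist of the rows of sizes $r_1,\dots,r_j$.

The two smallest rows form an authorized coalition. Its sets of views under different secrets are non-empty and pairwise disjoint. Hence
$$|H|\le2^{r_1+r_2}\le2^{2r_j}.$$

Let $N_0$ be the number of witnesses of the stage of depth $0$, whose view is empty. A witness consists of a row of $J$, two contents of that row, and two secrets. Therefore
$$N_0\ \le\ j\cdot2^{2r_j}\cdot|H|^2\ \le\ j\cdot 2^{6r_j}.$$

Applying part 2 of Lemma 4.3 $j-1$ times gives a stage with at most $(3/4)^{j-1}N_0$ witnesses. By part 1 it has at least one. Thus
$$j\cdot2^{6r_j}\ge(4/3)^{j-1}.$$
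Taking logarithms gives the first inequality, and summing over $j\in[m]$ gives the second. ∎

In both corollaries we pad the grid to exactly $n$ observers. A coalition is authorized when its intersection with the grid is. A deniable release for the padded structure restricts to a deniable release for the grid.

**Proof of Corollary 4.5.** Take $g=\lceil\log n\rceil+1$, $w=\lfloor g/2\rfloor$ and $m=\lfloor n/g\rfloor$. Then $mg\le n$, and
$$\binom gw\ \ge\ \frac{2^g}{g+1}\ \ge\ \frac{2n}{g+1}\ \ge\ m .$$
For large $n$ we also have $m\ge2$, so Theorem 4.4 applies. Since $m=(1+o(1))\,n/\log n$ and $\log m!=o(m^2)$, the total size is at least
$$\Big(\frac{\log(4/3)}{12}-o(1)\Big)\frac{n^2}{\log^2n}.$$
The $o(1)$ term depends only on $n$, and $\log(4/3)/12>0.0345>1/29$. ∎

**Proof of Corollary 4.6.** Let $g$ be the largest integer with $g\binom gw\le n$, and put $m=\binom gw$. For fixed $w$ we have $g=\Theta(n^{1/(w+1)})$ and $m=\Theta(n^{w/(w+1)})$. Theorem 4.4 gives total size $\Omega(m^2)=\Omega(n^{2w/(w+1)})$. Dividing by $n$ gives the claim. ∎

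## B Proofs of the Constructions

**Order Bits.** Given a numbered set of observers, let observer $i$ hold a bit $b_{ij}$ for each $j\ne i$. For $i<j$, declare $j$ *newer* than $i$ if $b_{ij}\oplus b_{ji}=1$, and declare $i$ newer than $j$ otherwise. The bits are *valid* if this relation is a linear order. In that case, the view of a non-empty coalition $C$ determines its newest member, $\mathrm{top}(C)$.

Either observer in a pair can set the order of that pair by changing its own bit. So valid bits exist, and they have the following property.

> (∗) Given valid bits and a coalition $C$, we can change only bits held outside $C$ so that the bits remain valid, the order within $C$ is unchanged, and every observer outside $C$ is newer than every observer in $C$.

**Proof of Proposition 5.1.** Observer $i$ holds a claim $h_i\in H$ and its $n-1$ order bits. Let $S_h$ consist of the tuples with valid bits such that
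$$\mathsf{decl}_D(h_{\mathrm{top}(D)})=\mathsf{decl}_D(h)\quad\text{for every non-empty coalition } D .$$
Setting all claims to $h$ shows that $S_h$ is non-empty. The view of a non-empty coalition $D$ determines $h_{\mathrm{top}(D)}$, and hence $\mathsf{decl}_D(h)$. As $\mathsf{decl}_\emptyset$ is constant, this proves condition 2 of Definition 3.2.

For condition 1, let $x\in S_h$ and suppose that $\mathsf{decl}_C(h)=\mathsf{decl}_C(h')$. Obtain $x'$ by applying (∗) to $C$ and setting all claims outside $C$ to $h'$. Then $x'|_C=x|_C$. We check that $x'\in S_{h'}$ by considering each non-empty coalition $D$.

- If $D\not\subseteq C$, then the newest member of $D$ lies outside $C$ and claims $h'$.
- If $D\subseteq C$, then its newest member and that member's claim are unchanged. Also $\mathsf{decl}_D(h)=\mathsf{decl}_D(h')$, because $\mathsf{decl}_C$ determines $\mathsf{decl}_D$.

Hence $V_C(h)\subseteq V_C(h')$. Equality follows by symmetry. ∎

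**Proof of Proposition 5.2.** Put $K=\binom g{\lfloor g/2\rfloor}$, so that $K+1\le2^g$ and $g=O(\log n)$.

*The non-deducible release.* Each selector $z$ holds a claim $h_z\in H$, a name $\nu_z\in\mathbb Z_{K+1}$, and $g-1$ order bits that compare it with the other selectors. Each observer $p_X$ holds a claim $h_X\in H$ and a value $\sigma_X\in\mathbb Z_{K+1}$. All shares have size at most $\ell+2g$.

The coalition $X\cup\{p_X\}$ decodes to $h_X$ if $\sum_{z\in X}\nu_z=\sigma_X$, and to $h_{\mathrm{top}(X)}$ otherwise. Let $S_h$ consist of the tuples with valid bits on which all these coalitions decode to $h$. Setting all claims to $h$ shows that $S_h$ is non-empty. The release is correct by construction.

Let $x\in S_h$, let $B$ be unauthorized, and let $h'\in H$. We change only shares outside $B$, in three steps.

1. Apply (∗) to the selectors in $B$, and give all other selectors the claim $h'$.
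2. Choose the names of the selectors outside $B$ so that $\sum_{z\in X}\nu_z\ne\sigma_X$ whenever $p_X\in B$. Such a choice exists. Indeed, $p_X\in B$ implies $X\not\subseteq B$, so uniformly random names violate each of these at most $K$ conditions with probability $1/(K+1)$.
3. For each $p_X\notin B$, set $\sigma_X=\sum_{z\in X}\nu_z$ and $h_X=h'$.

If $p_X\notin B$, the coalition $X\cup\{p_X\}$ now decodes to $h_X=h'$. If $p_X\in B$, it decodes to the claim of $\mathrm{top}(X)$. This selector lies outside $B$, so its claim is $h'$. The new tuple therefore belongs to $S_{h'}$ and agrees with $x$ on $B$.

*The perfect lower bound.* Let the secret $S$ be uniform, and identify sets of observers with their shares. Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information. Enumerate the sets of $\lfloor g/2\rfloor$ selectors as $X_1,\dots,X_K$, and write $p_k=p_{X_k}$.

The coalitions $p_{<k}$, $p_{\le k}$ and $X_k\cup p_{<k}$ are unauthorized, whereas $X_k\cup p_{\le k}$ is authorized. Consequently,
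$$
\begin{aligned}
&\mathbf I(X_k;p_k\mid p_{<k},S)-\mathbf I(X_k;p_k\mid p_{<k})\\
&\qquad=\mathbf H(S\mid X_k,p_{<k})+\mathbf H(S\mid p_{\le k})-\mathbf H(S\mid p_{<k})-\mathbf H(S\mid X_k,p_{\le k})=\ell .
\end{aligned}
$$
Let $Z$ be the set of all selectors. The chain rule gives
$$\mathbf H(Z)\ \ge\ \sum_{k=1}^K\mathbf I(Z;p_k\mid p_{<k},S)\ \ge\ \sum_{k=1}^K\mathbf I(X_k;p_k\mid p_{<k},S)\ \ge\ K\ell .$$
Some selector thus has share size at least $K\ell/g=\Omega(\ell n/\log n)$. ∎

**Proof of Corollary 5.3.** Since $\Gamma$ is upward closed, a set $W$ is a write quorum exactly when $I\setminus W$ is unauthorized.

Given a register, let $S_h$ be the set of reachable configurations whose current value is $h$. It is non-empty, because $I$ is a write quorum. The read operation shows that this release is correct. If $B$ is unauthorized, then writing $h'$ to $I\setminus B$ turns any $x\in S_h$ into a member of $S_{h'}$ with the same view on $B$. The release is therefore non-deducible.

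Conversely, given a non-deducible release, represent the value $h$ by any member of $S_h$. Correctness supplies the read operation. To write $h'$ to $W$, move to a member of $S_{h'}$ that has the current view on $I\setminus W$. Non-deducibility guarantees that one exists.

The two bounds now follow from Corollary 4.5 and from Proposition 5.1 with $|H|=2$. ∎
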